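\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\Oo}{\widetilde{\Omega}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[String bordism of $BE_8$ from framed bordism]{The String bordism of $BE_8$ and $BE_8\times BE_8$ from framed bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by hand, of Hill's computation of $\Oo_k^{String}BE_8$ and $\Oo_k^{String}(BE_8\times BE_8)$ for $k\le 14$. It reduces both problems to framed bordism and solves them using the fiber of $\Sigma^\infty K(\Z,4)\to\Sigma^4H\Z$.
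\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a simpler proof of Hill's answer \cite{Hill} to a question of Sati that arose in string theory: what are the low dimensional String bordism groups of $BE_8$ and $BE_8\times BE_8$?

The corresponding Spin bordism problems were treated by Stong and Edwards \cite{Stong,Edwards}. Hill's proof, the only one we know, compares $MString$ with $tmf$ through the $\sigma$-orientation. At $3$ it uses a modified Adams spectral sequence for $tmf$-homology. At $2$ it uses machine calculations of $\Ext_{\A(2)}$, and it obtains differentials from Stong's theorem that $\Oo_{11}^{Spin}K(\Z,4)=0$, the Anderson--Brown--Peterson splitting, and a Massey product. We use none of these. Beyond standard stable homotopy theory, our inputs are Bott periodicity, the low homotopy groups of $E_8$, and the cohomology of Eilenberg--MacLane spaces. One classical Adams spectral sequence appears, and no nonzero differential in it has to be determined.

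Hill's results are the following two theorems.\footnote{They are introduced in \cite{Hill} with the words ``through dimension $15$''. The tables and proofs there cover $k<15$, as ours do.}

\begin{thm}\label{thm:one}
The groups $\Oo_k^{String}BE_8$ vanish for $k<4$, and for $4\le k\le14$ they are
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
k&4&5&6&7&8&9&10&11&12&13&14\\ \hline
&\Z&0&0&0&\Z&\Z/2&\Z/2&0&\Z^2&0&0\\ \hline
\end{array}
\]
\end{thm}

Stably, $BE_8\times BE_8$ is the wedge of $BE_8\wedge BE_8$ and two copies of $BE_8$, so the next theorem completes the calculation for the product.

\begin{thm}\label{thm:two}
The groups $\Oo_k^{String}(BE_8\wedge BE_8)$ vanish for $k<8$, and for $8\le k\le14$ they are
\[
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
k&8&9&10&11&12&13&14\\ \hline
&\Z&0&\Z/2&0&\Z^2\oplus\Z/3&0&(\Z/2)^2\\ \hline
\end{array}
\]
\end{thm}

In this range only two cells of $MString$ matter, so both theorems are essentially statements about stable homotopy. We approach them through the fiber $F$ of $\Sigma^\infty K(\Z,4)\to\Sigma^4H\Z$. For Theorem~\ref{thm:one}, the point is that the mod $2$ cohomology of $F$ is built, in our range, from four cyclic modules with very sparse $\Ext$. For Theorem~\ref{thm:two}, the point is that $F\wedge F$ is $15$-connected, which turns the problem into one about ordinary homology.

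Studying an Eilenberg--MacLane space through the fiber of an evaluation map is an old idea, found in work of Barcus--Meyer, Barcus, and Milgram \cite{BarcusMeyer,Barcus,Milgram}. Low stable homotopy groups of $K(\Z,n)$ were computed in \cite{Barcus,MahowaldWilliams,Milgram}; see \cite[Proposition 3.1]{Wang} for a table through degree $2n+3$. We claim no novelty for the values of these groups, but we prove what we need about them. The two-cell approximation to $MString$ is standard. Section~\ref{sec:smash} uses a two-sided form of Whitehead's identification, in a range, of the homotopy of $X\wedge K(\Z,n)$ with the homology of $X$ \cite{Whitehead}.

\section{Preliminary Reductions}

\subsection{Reduction to Framed Bordism and $K(\Z,4)$}

By Bott and Samelson \cite{BottSamelson}, the only nonzero group $\pi_iE_8$ with $i\le14$ is $\pi_3E_8=\Z$. Thus $K(\Z,4)$ is obtained from $BE_8$ by attaching cells of dimension at least $17$, and we may replace $BE_8$ in both theorems by the spectrum
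\[
K=\Sigma^\infty K(\Z,4).
\]

Let $\sigma\in\pi_7S^0$ be the Hopf map, and let $C=S^0\cup_\sigma e^8=\Sigma^{-8}\mathbb OP^2$ be its cone. The operation $Sq^8$ is nonzero on $H^0(C;\F_2)$.

\begin{prop}\label{prop:framed}
For a $3$-connected spectrum $X$ and $k\le14$, there is an exact sequence
\[
\pi_{k-7}X\xrightarrow{\ \sigma\ }\pi_kX\longrightarrow MString_kX\longrightarrow\pi_{k-8}X\xrightarrow{\ \sigma\ }\pi_{k-1}X.
\]
\end{prop}

\begin{proof}
The space $BString$ is the $7$-connected cover of $BO$. By Bott periodicity \cite{Bott,ABS}, its homotopy groups in degrees $8,9,10,11$ are $\Z,\Z/2,\Z/2,0$. The first three are generated by $\gamma,\gamma\eta,\gamma\eta^2$, where $\gamma$ classifies the octonionic Hopf bundle. Hence $\gamma\colon S^8\to BString$ is an isomorphism on $\pi_i$ for $i\le10$ and is onto for $i=11$. The Thom spectrum of $\gamma$ is $C$, so the cofiber of $C\to MString$ is $11$-connected. Its smash product with $X$ is $15$-connected, and therefore $MString_kX\cong\pi_k(C\wedge X)$ for $k\le14$. Now use the cofiber sequence $S^7\to S^0\to C$.
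\end{proof}

\subsection{The Fiber $F$ and its Cohomology}\label{sec:coh}

Put $E=\Sigma^4H\Z$, and form the cofiber sequence
\[
F\xrightarrow{\ j\ }K\xrightarrow{\ e\ }E
\]
in which $e$ is the fundamental class. These spectra are bounded below and of finite type. With any coefficients, we write $\iota\in H^4E$ for the fundamental class and put $x=e^*\iota$. The rational cohomology of $F$ has basis $j^*x^n$, $n\ge2$. So for $k\le14$, the groups $H_k(F;\Z)$ and $\pi_kF$ have rank one if $k=8,12$ and are otherwise finite.

With $\F_p$ coefficients, we have an exact sequence of modules over the Steenrod algebra $\A$,
\begin{equation}\label{eq:ses}
0\to\coker e^*\xrightarrow{\ j^*\ }H^*F\xrightarrow{\ \delta\ }\Sigma^{-1}\ker e^*\to0.
\end{equation}
We omit $j^*$ when naming mod $p$ classes. The outer terms can be read off from the results of Cartan and Serre \cite{Cartan,Serre}, which we now recall.

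Let $p$ be odd, and consider degrees at most $15$. There $H^*E$ has as a basis those of $\iota$, $\PP^1\iota$, $\beta\PP^1\iota$, $\PP^2\iota$, $\beta\PP^2\iota$ that lie in the range, and $H^*K(\Z,4)$ agrees with the free graded commutative algebra on $x$, $\PP^1x$, $\beta\PP^1x$. Since $\PP^2x=x^p$, we obtain the following bases.
\begin{equation}\label{eq:odd}
\begin{array}{c|c|c}
&\coker e^*&\ker e^*\\ \hline
p=3&x^2,\ x\PP^1x,\ x\beta\PP^1x&\beta\PP^2\iota\\
p>3&x^2,\ x^3&
\end{array}
\end{equation}

Let $p=2$. Then $H^*E=\Sigma^4\A/\A Sq^1$ has basis $Sq^I\iota$, with $I$ admissible and not ending in $1$. The basis elements of excess less than $4$ map to polynomial generators of $H^*K(\Z,4)$. Those of excess $4$ map bijectively to the iterated squares of these generators, and the rest map to zero. The generators of degree at most $15$ are
\[
x,\quad a=Sq^2x,\quad b=Sq^3x,\quad c=Sq^4Sq^2x,\quad d=Sq^5Sq^2x,\quad Sq^6Sq^3x.
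\]
This gives the following bases, with $\iota$ suppressed in the last column.
\begin{equation}\label{eq:two}
\begin{array}{c|l|l}
\text{degree in }H^*F&\coker e^*&\Sigma^{-1}\ker e^*\\ \hline
8&&Sq^5\\
9&&Sq^6\\
10&xa&Sq^7\\
11&xb&Sq^8\\
12&x^3&Sq^9,\ Sq^7Sq^2\\
13&ab&Sq^{10},\ Sq^8Sq^2\\
14&x^2a,\ xc&Sq^{11},\ Sq^9Sq^2,\ Sq^8Sq^3\\
15&x^2b,\ xd&Sq^{12},\ Sq^{10}Sq^2,\ Sq^9Sq^3
\end{array}
\end{equation}
Thus $H^{\le15}(F;\F_2)$ has total dimension $22$. The two tables also show that $F$ is $7$-connected.

\subsection{Two Standard $\Ext$ Groups}

At $p=2$, write $\Ext^{s,t}(M)$ for $\Ext_\A^{s,t}(M,\F_2)$. We call $t-s$ the stem and $s$ the filtration. A \emph{tower} is a free module of rank one over $\F_2[h_0]$, where $h_0$ detects multiplication by $2$.

\begin{lem}\label{lem:ext}
The group $\Ext(\A/\A Sq^1)$ is a tower in stem $0$ starting in filtration $0$. In stems at most $5$, the group $\Ext(\A/\A Sq^2)$ consists of a copy of $\F_2$ at each of $(t-s,s)=(0,0)$ and $(1,1)$, and a tower in stem $3$.
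\end{lem}

\begin{proof}
The first statement is change of rings to the exterior algebra on $Sq^1$. For the second, change rings to the $8$-dimensional algebra $B=\A(1)$ generated by $Sq^1$ and $Sq^2$. The left ideals $BSq^1$, $BSq^2$, $BSq^3$ have dimensions $4$, $5$, $3$, and $Sq^1Sq^3=Sq^3Sq^2=0$. So the sequence
\[
0\to\Sigma^{10}\F_2\to\Sigma^5B/BSq^1\xrightarrow{\cdot Sq^3}\Sigma^2B\xrightarrow{\cdot Sq^2}B\to B/BSq^2\to0
\]
is exact. The two free modules begin a minimal resolution and give the two copies of $\F_2$. The next term gives the tower, and $\Sigma^{10}\F_2$ has no effect in stems at most $5$.
\end{proof}

We will also need the sizes of these two modules. The algebra $\A$ is free over $\A(1)$ on generators of degrees $0,4,6,7,\dots$, which gives the Poincar\'e series
\begin{equation}\label{eq:series}
\begin{aligned}
\A/\A Sq^1&:\quad 1+t^2+t^3+t^4+t^5+2t^6+2t^7+\cdots,\\
\A/\A Sq^2&:\quad 1+t+t^3+t^4+t^5+t^6+\cdots.
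\end{aligned}
\end{equation}

\section{The String Bordism of $BE_8$ for $k\le14$}

We have $\pi_4K=\Z$ and $\pi_kK\cong\pi_kF$ for $k\ne4$. We compute $\pi_*F$ one prime at a time and then apply Proposition~\ref{prop:framed}.

\subsection{Computation at Odd Primes}

\begin{thm}\label{thm:odd}
For $p$ odd and $k\le14$, the group $\pi_kF\otimes\Z_{(p)}$ is $\Z_{(p)}$ if $k=8,12$ and is zero otherwise.
\end{thm}

\begin{proof}
Since $H_{12}(F;\Z)$ has rank one, some $w\in H^{12}(F;\Z)$ takes the value $1$ on a homology class. Consider
\[
(j^*x^2,w)\colon F\to\Sigma^8H\Z\vee\Sigma^{12}H\Z.
\]
Through degree $15$, a basis for the mod $p$ cohomology of the target consists of the two fundamental classes and, if $p=3$, the classes $\PP^1$ and $\beta\PP^1$ on the first of them. These map to $x^2$, $w$ and, if $p=3$, to $2x\PP^1x$, $2x\beta\PP^1x$. All the images are nonzero. When $p=3$ the two in degree $12$ are independent, because $\beta$ kills $w$ but not $x\PP^1x$. By \eqref{eq:odd}, the map on cohomology is therefore bijective through degree $14$ and injective in degree $15$. So the cofiber is $p$-locally $15$-connected.
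\end{proof}

\subsection{Computation at the Prime $2$}

Here coefficients are $\F_2$ unless stated otherwise. Choose $u\in H^8F$, $y\in H^9F$ and $z\in H^{11}F$ with
\[
\delta u=Sq^5\iota,\qquad\delta y=Sq^6\iota,\qquad\delta z=Sq^8\iota.
\]
The next lemma contains all that we need to know about the extension \eqref{eq:ses}.

\begin{lem}\label{lem:hopf}
We have $Sq^1u=0$, $Sq^2u=xa$, and $Sq^2y=0$.
\end{lem}

\begin{proof}
Let $m$, $p_1$, $p_2$ be the addition and the projections $K(\Z,4)^2\to K(\Z,4)$. The stable map $m-p_1-p_2$ factors through a map $K\wedge K\to K$, the Hopf construction, which pulls the integral class $x^2$ back to $2x\otimes x$. As $H^4(K\wedge K;\Z)=0$, it lifts to a map $\mu\colon K\wedge K\to F$.

Mod $2$, the class $x^2=e^*Sq^4\iota$ vanishes on $F$. So integrally $j^*x^2=2\tilde u$ for some $\tilde u$, and $\mu^*\tilde u=x\otimes x$ in $H^8(K\wedge K;\Z)=\Z$. The reduction of $\tilde u$ is thus nonzero, and it must be $u$. Hence $Sq^1u=0$, and
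\[
\mu^*Sq^2u=a\otimes x+x\otimes a\ne0,\qquad\mu^*Sq^3u=b\otimes x+x\otimes b\ne0.
\]
The Adem relations $Sq^2Sq^5=Sq^6Sq^1$ and $Sq^2Sq^6=Sq^7Sq^1$ show that $\delta$ kills $Sq^2u$ and $Sq^2y$. By \eqref{eq:two}, $Sq^2u=xa$, and $Sq^2y$ is either $0$ or $xb=Sq^3u$. The second case is impossible, since $\mu^*y$ lies in $H^9(K\wedge K)=0$.
\end{proof}

Define
\[
N=\Sigma^8\A/\A Sq^1\oplus\Sigma^9\A/\A Sq^2\oplus\Sigma^{12}\A/\A Sq^1,\qquad Q=\Sigma^{11}\A/\A Sq^1.
\]
By the lemma, and because $Sq^1x^3=0$, the classes $u$, $y$, $x^3$ define a map $N\to H^*F$.

\begin{prop}\label{prop:module}
After dividing each module by its part of degree greater than $15$, there is an exact sequence of $\A$-modules
\[
0\to N\to H^*F\to Q\to0.
\]
\end{prop}

\begin{proof}
We work in degrees at most $15$ and refer to \eqref{eq:two}. In $\coker e^*$, the Cartan formula and the identities $Sq^2a=Sq^2b=0$ give
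\begin{align*}
Sq^1(xa)&=xb,&Sq^2(x^3)&=x^2a,&Sq^4(xa)&=xc+x^2a,\\
Sq^2(xb)&=ab,&Sq^1(x^2a)&=x^2b,&Sq^1(xc)&=xd.
\end{align*}
So $\coker e^*$ is generated by $xa=Sq^2u$ and $x^3$, and it lies in the image of $N$.

Next, $\ker e^*$ is generated by $Sq^5\iota$, $Sq^6\iota$ and $Sq^8\iota$. This follows from $Sq^1Sq^{2n}=Sq^{2n+1}$ and six Adem relations, written modulo $\A Sq^1$:
\begin{align*}
Sq^4Sq^5&=Sq^9+Sq^7Sq^2,&Sq^2Sq^8&=Sq^{10},\\
Sq^4Sq^6&=Sq^{10}+Sq^8Sq^2,&Sq^6Sq^5&=Sq^9Sq^2+Sq^8Sq^3,\\
Sq^6Sq^6&=Sq^9Sq^3+Sq^{10}Sq^2,&Sq^4Sq^8&=Sq^{10}Sq^2+Sq^{12}.
\end{align*}
Hence $z$ generates the cokernel of $N\to H^*F$. Moreover $Sq^2Sq^7\iota=Sq^9\iota$, so $Sq^1z+Sq^2Sq^1y$ lies in $\ker\delta=\coker e^*$. Thus $Sq^1z$ is in the image of $N$, and the cokernel is a quotient of $Q$.

By \eqref{eq:series}, $N$ has dimension $9+6+3=18$ in our range and $Q$ has dimension $4$. Since $H^*F$ has dimension $22$, the map from $N$ is injective and its cokernel is all of $Q$.
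\end{proof}

\begin{thm}\label{thm:even}
For $k\le14$ and $k\ne11$,
\[
\pi_kF\otimes\Z_{(2)}\cong\begin{cases}\Z_{(2)}&\text{if }k=8,12,\\ \Z/2&\text{if }k=9,10,\\0&\text{otherwise.}\end{cases}
\]
The finite group $\pi_{11}F\otimes\Z_{(2)}\cong\pi_{11}K\otimes\Z_{(2)}$ is generated by $i\sigma$, where $i\colon S^4\to K$ is the bottom cell.
\end{thm}

\begin{proof}
We use the Adams spectral sequence $E_2=\Ext(H^*F)\Rightarrow\pi_*F^\wedge_2$ \cite[Chapter 2]{Ravenel}. Dividing a module by its part of degree greater than $15$ does not change $\Ext$ in stems at most $14$. In those stems Proposition~\ref{prop:module} therefore gives an $h_0$-linear exact sequence
\[
\Ext^{s,t}(Q)\to E_2^{s,t}\to\Ext^{s,t}(N)\to\Ext^{s+1,t}(Q).
\]
By Lemma~\ref{lem:ext}, the $E_2$ term has the following form.
\begin{center}
\begin{tabular}{c|l}
stem&$E_2$\\ \hline
$8$&a tower\\
$9$&$\F_2$ in filtration $0$\\
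$10$&$\F_2$ in filtration $1$\\
$11$&a quotient of a tower starting in filtration $0$\\
$12$&a submodule of the sum of two towers\\
$13,14$&zero
\end{tabular}
\end{center}
The class in stem $9$ is killed by $h_0$, so it cannot support a differential into the tower in stem $8$. Differentials raise filtration by at least $2$, so none enters stem $9$ or $10$. None enters stem $12$, because stem $13$ is zero. This settles every stem except $11$ and $12$.

In stem $12$ we have $E_\infty\subset E_2$, so $h_0$ acts injectively on $E_\infty$. Hence $\pi_{12}F$ has no $2$-torsion, and we know that it has rank one.

In stem $11$, $E_\infty$ is again a quotient of a tower starting in filtration $0$. So the finite group $\pi_{11}F\otimes\Z_{(2)}$ is cyclic, and any map $S^{11}\to F$ that is nonzero in mod $2$ cohomology generates it. To find such a map, extend $ei$ to $g\colon\Sigma^4C\to E$, which is possible because $\pi_{11}E=0$. Complete this to a map of cofiber sequences
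\[
\xymatrix{S^{11}\ar[r]^{\sigma}\ar[d]_f&S^4\ar[r]\ar[d]_i&\Sigma^4C\ar[d]^g\\F\ar[r]^j&K\ar[r]^e&E.}
\]
The coboundary of $f^*z$ is $g^*\delta z=Sq^8g^*\iota$, which is nonzero. So $f$ is a generator, and $jf=i\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Theorems~\ref{thm:odd} and \ref{thm:even}, the groups $\pi_kK$ for $k=4,\dots,14$ are
\[
\Z,\ 0,\ 0,\ 0,\ \Z,\ \Z/2,\ \Z/2,\ G,\ \Z,\ 0,\ 0,
\]
where $G$ is finite and generated by $i\sigma$. Apply Proposition~\ref{prop:framed} with $X=K$. For $k\ne11,12$ it gives $MString_kK\cong\pi_kK$. The remaining two groups lie in an exact sequence
\[
0\to\Z\to MString_{12}K\to\pi_4K\xrightarrow{\ \sigma\ }G\to MString_{11}K\to0.
\]
The map $\sigma$ is onto and has infinite cyclic kernel. Hence $MString_{11}K=0$ and $MString_{12}K\cong\Z^2$.
\end{proof}

\begin{remark}
The only differentials left undetermined run from stem $12$ to stem $11$. They affect the order of $G$, which the argument never uses. That order is known to be $4$ \cite{MahowaldWilliams,Wang}.
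\end{remark}

\section{The String Bordism of $BE_8\times BE_8$ for $k\le14$}\label{sec:smash}

\subsection{Reduction to Ordinary Homology}

Since $K\wedge K$ is $7$-connected, Proposition~\ref{prop:framed} gives $MString_k(K\wedge K)\cong\pi_k(K\wedge K)$ for $k\le14$. The total fiber of the square
\[
\xymatrix{K\wedge K\ar[r]^{1\wedge e}\ar[d]_{e\wedge1}&K\wedge E\ar[d]^{e\wedge1}\\E\wedge K\ar[r]^{1\wedge e}&E\wedge E}
\]
is $F\wedge F$, which is $15$-connected. So for $k\le14$ there is a Mayer--Vietoris sequence
\begin{equation}\label{eq:mv}
0\to\coker\phi_{k+1}\to\pi_k(K\wedge K)\to\ker\phi_k\to0,
\end{equation}
where
\[
\phi_k=(e\wedge1)_*-(1\wedge e)_*\colon\pi_k(K\wedge E)\oplus\pi_k(E\wedge K)\to\pi_k(E\wedge E).
\]
These are ordinary homology groups, since $\pi_k(X\wedge E)=H_{k-4}(X;\Z)$.

\begin{lem}\label{lem:hom}
The nonzero integral homology groups of $K$ and $E$ in degrees $n\le11$ are
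\[
\begin{array}{c|cccc}
n&4&6&8&10\\ \hline
H_nK&\Z&\Z/2&\Z\oplus\Z/3&(\Z/2)^2\\
H_nE&\Z&\Z/2&\Z/6&(\Z/2)^2
\end{array}
\]
The map $e_*$ is onto for $n\le8$ and is injective on the torsion of $H_8K$. The group $H_{10}E$ is dual to $H^{10}(E;\F_2)$, and the image of $H_{10}K$ is the annihilator of $Sq^6\iota$.
\end{lem}

\begin{proof}
Use the bases of Section~\ref{sec:coh} in degrees at most $11$. For $K$, the nonzero Bocksteins are
\[
a\mapsto b,\quad c\mapsto d,\quad xa\mapsto xb
\]
at $2$, and $\PP^1x\mapsto\beta\PP^1x$ at $3$. For $E$ they are
\[
Sq^{2r}\iota\mapsto Sq^{2r+1}\iota\quad(r=1,2,3),\qquad Sq^4Sq^2\iota\mapsto Sq^5Sq^2\iota
\]
at $2$, and $\PP^1\iota\mapsto\beta\PP^1\iota$ at $3$. At every prime the remaining classes are $x$, $x^2$ and $\iota$, which are accounted for rationally. So there is no higher torsion, and the table follows.

Surjectivity for $n\le8$ holds because $F$ is $7$-connected. For both spectra the $3$-torsion of $H_8$ is naturally $H_9(-;\F_3)$, on which $e$ is an isomorphism. For both spectra $H_{10}(-;\Z)=H_{10}(-;\F_2)$, and the kernel of $e^*$ on $H^{10}(E;\F_2)$ is spanned by $Sq^6\iota$.
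\end{proof}

\subsection{Computation of the Groups}

\begin{prop}\label{prop:onto}
The map $\phi_k$ is onto for $k\le15$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:hom}, only $k=14$ needs an argument. The lemma shows that
\[
f\mapsto\big(f^*(Sq^6\iota\otimes\iota),\ f^*(Sq^4Sq^2\iota\otimes\iota)\big)
\]
identifies $\pi_{14}(E\wedge E)$ with $\F_2^2$, and that the image of $\pi_{14}(K\wedge E)$ is the line on which the first coordinate vanishes. By symmetry, the image of $\pi_{14}(E\wedge K)$ is the set of $f$ with $f^*(\iota\otimes Sq^6\iota)=0$. The Cartan formula gives
\begin{multline*}
Sq^4Sq^2\iota\otimes\iota+\iota\otimes Sq^6\iota\\
=Sq^4(Sq^2\iota\otimes\iota)+Sq^2(\iota\otimes Sq^4\iota)+Sq^1(Sq^2\iota\otimes Sq^3\iota),
\end{multline*}
and the right side pulls back to zero on a sphere. So the second image is the line on which the second coordinate vanishes. The two lines span $\F_2^2$.
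\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By \eqref{eq:mv} and Proposition~\ref{prop:onto}, $\pi_k(K\wedge K)\cong\ker\phi_k$ for $k\le14$. The source of $\phi_k$ is zero unless $k=8,10,12,14$. In those degrees $\phi_k$ is, respectively, a surjection
\[
\Z^2\to\Z,\quad(\Z/2)^2\to\Z/2,\quad(\Z\oplus\Z/3)^2\to\Z/6,\quad(\Z/2)^4\to(\Z/2)^2.
\]
The first, second and fourth kernels are $\Z$, $\Z/2$ and $(\Z/2)^2$. The third has rank two. Its torsion subgroup is the kernel of $(\Z/3)^2\to\Z/6$, and this map is nonzero by Lemma~\ref{lem:hom}. So the third kernel is $\Z^2\oplus\Z/3$.
\end{proof}

\end{document}
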